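\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\newcommand{\sg}{^{\langle p-1\rangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The von Bahr--Esseen and Marcinkiewicz--Zygmund constants]{Optimal constants in the von Bahr--Esseen and Marcinkiewicz--Zygmund inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<2$, we determine the best constant in the von Bahr--Esseen inequality (1965) for sums of independent centred random variables. It equals $\max_{\lambda>0}\lambda^{-1}\E|N_\lambda-\lambda|^p$, where $N_\lambda$ is Poisson with mean $\lambda$. We also show that the best lower constant in the $L_1$ Marcinkiewicz--Zygmund inequality (1937) is $2-\sqrt2$. No symmetry is assumed. The proofs combine Fourier integrals for moments with perturbations of the laws of the summands.
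\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 60G50, 60E07, 42A38.

\noindent {\em Key words. Moment inequalities, sums of independent random variables, best constants, Poisson distribution.}
\end{footnotesize}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent real random variables with mean zero, and let $S=X_1+\dots+X_n$. In \cite{vBE}, von Bahr and Esseen proved that for $1<p<2$,
\begin{equation}\label{eq:vBE}
\E|S|^p\leq K\sum_{j=1}^n\E|X_j|^p
\end{equation}
with $K=2$, and with $K=1$ if the summands are symmetric. This is the standard substitute for the additivity of the variance when second moments are infinite. Work on the constant began in the same paper, where characteristic functions yield a value tending to $1$ as $p\to2$. An elementary pointwise estimate gives $K=2^{2-p}$. The best bound known to us is due to Pinelis \cite{P-vBE}, who showed, even for martingale differences, that
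\begin{equation}\label{eq:Pin}
\E|S|^p\leq \E|X_1|^p+P_p\sum_{j=2}^n\E|X_j|^p,\qquad P_p=\max_{0\leq x\leq1}\big((1-x)^p-x^p+px^{p-1}\big).
\end{equation}
The constant $P_p$ is optimal in \eqref{eq:Pin}, where the first summand is treated differently from the others. To our knowledge, the optimal constant in \eqref{eq:vBE} has remained unknown for every $1<p<2$.

A companion result is the inequality of Marcinkiewicz and Zygmund \cite{MZ}, whose $L_1$ form reads
\begin{equation}\label{eq:MZ}
\E|S|\geq c\,\E\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}.
\end{equation}
For symmetric summands, conditioning on the $|X_j|$ turns \eqref{eq:MZ} into Khinchin's inequality, so the best constant is $1/\sqrt2$ by Szarek's theorem \cite{Sza}. For general summands, symmetrisation costs a factor of $2$ and gives $c=1/(2\sqrt2)$. We know of no better value in the literature; see \cite{Fer} for optimal constants under symmetry.

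In this paper we find both optimal constants. Our starting point for \eqref{eq:MZ} is the work of Eskenazis, Nayar and Tkocz \cite{ENT}. Following Haagerup \cite{Haa}, they write a moment as a Fourier integral and reduce a sharp inequality to a special function of one variable. They then let the law of the summands vary, and show that a margin available for a model law absorbs the resulting error. We carry this idea over to asymmetric laws: the model is still the Rademacher law, and we compare the special function of a biased coin with Haagerup's. The argument for \eqref{eq:vBE} loosely resembles this scheme. There we show that trading a strongly biased coin for a nearby Poisson variable costs less than it saves, and then differentiate the Fourier integral with respect to the law.

Most sharp inequalities of this kind concern symmetric summands. This includes the recent new proof of Szarek's inequality in \cite{TT} and its stable versions in \cite{FW,Xie}. The closest results without symmetry are the exact Rosenthal-type bounds of Utev \cite{Ut} and Pinelis \cite{P-Ros} for exponents $p>2$, and we borrow from the latter the device of varying a L\'evy measure. Those works pass to infinitely divisible laws by a moment comparison that fails for $p<2$. Lemma \ref{lm:replace} below takes its place.

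\section{Main results}

We write $N_\lambda$ for a Poisson random variable with mean $\lambda$, and $x^{\langle q\rangle}=|x|^q\operatorname{sgn}x$. For $1<p<2$, set
\begin{equation}\label{eq:defK}
\Phi(\lambda)=\frac{\E|N_\lambda-\lambda|^p}{\lambda},\qquad K_p=\max_{\lambda>0}\Phi(\lambda).
\end{equation}
The maximum exists, because $\Phi$ is continuous, tends to $1$ at $0$ and to $0$ at infinity, and takes values larger than $1$ (Lemma \ref{lm:K}).

\begin{theorem}\label{thm:vBE}
Let $1<p<2$. For every $n\geq1$ and all independent centred random variables $X_1,\dots,X_n$ in $L_p$,
\[
\E\Big|\sum_{j=1}^nX_j\Big|^p\leq K_p\sum_{j=1}^n\E|X_j|^p.
\]
No smaller constant works for all $n$.
\end{theorem}

To see the optimality, let the $X_j$ be centred Bernoulli variables with parameter $\lambda/n$. As $n\to\infty$, the sum $\sum_j\E|X_j|^p$ tends to $\lambda$, while $S$ converges in law to $N_\lambda-\lambda$, so Fatou's lemma applies. We have $K_p<P_p$ for all $1<p<2$ (Remark \ref{rem:strict}). For example, $K_{3/2}\approx1.188$ and $P_{3/2}\approx1.307$.

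\begin{theorem}\label{thm:MZ}
For every $n\geq1$ and all independent centred random variables $X_1,\dots,X_n$ in $L_1$,
\[
\E\Big|\sum_{j=1}^nX_j\Big|\geq(2-\sqrt2)\,\E\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}.
\]
The constant is optimal for every $n\geq2$.
\end{theorem}

Here the extremal example has two nonzero summands. Let $X_1$ and $-X_2$ be centred Bernoulli variables with parameter $\alpha$. Then $\E|X_1+X_2|=2\alpha(1-\alpha)$ and $\E(X_1^2+X_2^2)^{1/2}=(2+\sqrt2)\alpha+o(\alpha)$ as $\alpha\to0$.

Two standard facts are used in both proofs. First, every centred law on $\R$ is a mixture of centred laws carried by at most two points (see, e.g., \cite{P-two}). Both sides of our inequalities are affine in the law of each summand. We may therefore assume that every $X_j$ takes exactly two values. Second, for $0<p<2$,
\begin{equation}\label{eq:fourier}
|x|^p=c_p\int_0^\infty(1-\cos tx)\,t^{-1-p}\dd t,\qquad x\in\R,
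\end{equation}
where $c_p>0$ and $c_1=2/\pi$.

\section{Proof of Theorem \ref{thm:vBE}}

Throughout this section, $\e=2-p\in(0,1)$ and $K=K_p$. Let $\nu$ be a finite measure with compact support in $\R\setminus\{0\}$ and total mass $|\nu|$. Consider the centred compound Poisson variable
\[
Y_\nu=J_1+\dots+J_N-d,\qquad d=\int u\,\dd\nu(u),
\]
where $N$ is Poisson with mean $|\nu|$, the $J_i$ have law $\nu/|\nu|$, and all of them are independent. For $\nu=0$ we put $Y_\nu=0$. Write
\[
M(\nu)=\E|Y_\nu|^p,\qquad A(\nu)=\int|u|^p\dd\nu(u).
\]
The theorem rests on two lemmas.

\begin{lemma}\label{lm:replace}
For every centred two-valued random variable $X$ there is a measure $\nu=\lambda\delta_u$, with $\lambda\geq0$ and $u\neq0$, such that
\[
\E|y+X|^p-K\,\E|X|^p\leq\E|y+Y_\nu|^p-KA(\nu),\qquad y\in\R.
\]
\end{lemma}

\begin{lemma}\label{lm:poisson}
For every $\nu$ as above, $M(\nu)\leq KA(\nu)$.
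\end{lemma}

Assume these for now, and let $\nu_j$ be the measure that Lemma \ref{lm:replace} assigns to $X_j$. Replace the $X_j$ by independent variables $Y_{\nu_j}$ one at a time, conditioning on the other summands. The sum of the $Y_{\nu_j}$ has the law of $Y_\nu$ with $\nu=\sum_j\nu_j$. Hence
\[
\E|S|^p-K\sum_{j=1}^n\E|X_j|^p\leq M(\nu)-KA(\nu)\leq0,
\]
which is Theorem \ref{thm:vBE}. We prepare the proofs of the two lemmas with three estimates.

\subsection{A lower bound on the special function}

For $0<x<1$, let
\[
h(x)=x^{1-\e}+(1-x)^{1-\e},\qquad H(x)=-x\log x-(1-x)\log(1-x).
\]
Both functions increase on $(0,\frac12]$. By Jensen's inequality,
\begin{equation}\label{eq:hH}
e^{\e H(x)}\leq h(x)\leq2^\e\leq1+\e.
\end{equation}
We note that $0.529<H(\frac29)<0.530$, and we set $\mu=h(\frac29)-1$. Thus $0<\mu\leq\e$.

\begin{lemma}\label{lm:K}
We have $K\geq e^{0.179\e}$ and $K>1+\mu/3$.
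\end{lemma}

\begin{proof}
Take $\lambda=0.15$. The numbers $\omega_k=\lambda^{-1}(k-\lambda)^2\p{N_\lambda=k}$, $k\geq0$, add up to $1$, and
\[
K\geq\Phi(\lambda)=F(\e),\qquad\text{where }F(\e)=\sum_{k\geq0}\omega_k|k-\lambda|^{-\e}.
\]
We have
\[
e^\lambda F'(0)=-\sum_{k\geq0}\frac{\lambda^{k-1}}{k!}(k-\lambda)^2\log|k-\lambda|.
\]
The terms with $k=0,\dots,4$ contribute
\[
0.2845\ldots,\quad 0.1174\ldots,\quad -0.1579\ldots,\quad -0.0319\ldots,\quad -0.0028\ldots.
\]
The next term has modulus below $0.00016$, and from then on the ratio of consecutive terms is below $0.05$. So $F'(0)>0.2088\,e^{-0.15}>0.179$. Jensen's inequality gives $F(\e)\geq e^{\e F'(0)}$, which is the first claim.

For the second, regard $\mu=\frac29(\frac92)^\e+\frac79(\frac97)^\e-1$ as a function of $\e$. Then $F(0)=1$, $\mu(0)=0$ and $\mu'(0)/3=H(\frac29)/3<0.177<F'(0)$. Moreover, keeping only the term $k=0$ in $F''$, we get
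\[
F''(\e)\geq\lambda^{1-\e}e^{-\lambda}\log^2\lambda>0.46\left(\tfrac{20}3\right)^\e,\qquad
\mu''(\e)<0.56\left(\tfrac92\right)^\e
\]
for $\e\geq0$. Hence $F(\e)>1+\mu(\e)/3$ for $\e>0$.
\end{proof}

\subsection{Bounds on the first variation}

The derivative of $M$ will be expressed through the function
\[
\psi(y)=|1+y|^p-|y|^p-py\sg-1,\qquad y\in\R.
\]
It also underlies \eqref{eq:Pin}, since $P_p=1+\max\psi$, and the equation for the maximiser used below is from \cite{P-vBE}.

\begin{lemma}\label{lm:psi}
The function $\psi$ is bounded and continuous, and it has the following properties.
\begin{enumerate}
\item[(i)] It is decreasing on $[0,\infty)$, $\psi(0)=0$, and $\psi(y)\leq-\e$ for $|y|\geq1$.
\item[(ii)] $\psi(y)+\psi(-y)\leq0$ for all $y$.
\item[(iii)] $\psi(y)\leq\mu$ for all $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
1+\psi(y)=p(p-1)\int_0^1(1-s)|y+s|^{-\e}\dd s.
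\]
Thus $\psi\geq-1$, and $\psi$ decreases on $[0,\infty)$. For $|y|\geq1$ we have $|y+s|\geq1-s$, so $\psi(y)\leq\psi(-1)=-\e$. This proves (i). By \eqref{eq:fourier},
\[
|y+1|^p+|y-1|^p-2|y|^p=2c_p\int_0^\infty\cos(ty)(1-\cos t)\,t^{-1-p}\dd t\leq2,
\]
which is (ii).

For (iii), we may assume that $\max\psi>0$. By (i), the maximum is attained at a point $-x$ with $0<x<1$. The equation $\psi'(-x)=0$ reads $h(x)=(p-1)x^{-\e}$, and then
\[
1+\psi(-x)=(1-x)h(x)+(p-1)x^{p-1}=h(x).
\]
Since $p-1\leq e^{-\e}$, the same equation and \eqref{eq:hH} give $1+H(x)\leq\log(1/x)$. In particular $x<\frac12$. On $[\frac29,\frac12]$ we have $1+H(x)>1.529>\log\frac92\geq\log(1/x)$. So $x<\frac29$, and $\psi(-x)=h(x)-1\leq\mu$.
\end{proof}

\subsection{A uniform bound on the cost of changing the law}

Next we compare a two-valued variable with the centred Poisson variable of the same variance and the same smallest value. Such a matching is familiar from tail estimates; see, e.g., \cite{Ben}.

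\begin{lemma}\label{lm:cost}
Let $0<\lambda\leq\frac27$, and let $X$ be centred with values $1$ and $-\lambda$. Then
\[
\E|y+X|^p-\E|y+N_\lambda-\lambda|^p\leq1.23\,\e\,\frac{\lambda^2}{1+\lambda},\qquad y\in\R.
\]
\end{lemma}

\begin{proof}
Put $b=1+\lambda$, $N=N_\lambda$ and $T=X+\lambda$. Then $T$ equals $b$ with probability $\lambda/b$ and $0$ otherwise. The variables $T$ and $N$ have the same first two moments, so we may define
\[
k(x)=\tfrac12\big(\E(N-x)_+^2-\E(T-x)_+^2\big)=\tfrac12\big(\E(x-T)_+^2-\E(x-N)_+^2\big).
\]
With $\kappa=\lambda^2/(4b)$, we claim that
\begin{equation}\label{eq:k}
0\leq k\leq\kappa,\qquad k'\leq2\kappa,\qquad\int_\R k\leq\tfrac78\kappa.
\end{equation}

Let $\delta=\frac1b-e^{-\lambda}$ and $\eta=\lambda e^{-\lambda}$. Since $\lambda\leq\frac27$,
\[
0<b\delta=\int_0^\lambda se^{-s}\dd s\leq\frac{\lambda^2}2\Big(1-\frac23\lambda+\frac14\lambda^2\Big)\leq\frac{\lambda^2}2(1-0.59\lambda).
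\]
Using also $e^\lambda\leq1.18b$, we obtain
\begin{equation}\label{eq:delta}
\frac1\delta\geq\frac{2b}{\lambda^2}+\frac{1.18b}{\lambda}\geq\frac1{2\kappa}+\frac1\eta.
\end{equation}
In particular, $\delta<\eta$ and $\delta\leq2\kappa$. The function $k$ is $C^1$ and vanishes on $(-\infty,0]$. Furthermore,
\[
2k(x)=\begin{cases}\delta x^2,&0\leq x\leq1,\\ \delta x^2-\eta(x-1)^2,&1\leq x\leq b,\\ \E(N-x)_+^2,&x\geq b.\end{cases}
\]
The middle piece is concave, and the last one is positive and decreasing. Hence $k\geq0$ and $k'\leq\delta\leq2\kappa$. The maximum of $2k$ is at most the maximum of the middle quadratic over $\R$. This equals $(1/\delta-1/\eta)^{-1}$, which is at most $2\kappa$ by \eqref{eq:delta}. Finally,
\[
\int_\R k=\frac{\E N^3-\E T^3}6=\frac{\lambda^2}6=\frac{2b}3\kappa\leq\frac67\kappa.
\]
This proves \eqref{eq:k}.

Now let $z=\lambda-y$. Apply Taylor's formula to $x\mapsto|x-z|^p$, and use the identity $|x-z|^{-\e}=\e\int_{|x-z|}^\infty r^{-1-\e}\dd r$. The quantity to be estimated becomes
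\[
\E|T-z|^p-\E|N-z|^p=p(p-1)\int_\R|x-z|^{-\e}k'(x)\dd x=p(p-1)\e\int_0^\infty D(r)\,r^{-1-\e}\dd r,
\]
where $D(r)=k(z+r)-k(z-r)$. By \eqref{eq:k},
\[
D_+(r)\leq\kappa\min\{4r,1\},\qquad\int_0^\infty D_+\leq\tfrac78\kappa=\int_0^1\kappa\min\{4r,1\}\dd r.
\]
Since $r^{-1-\e}$ is decreasing, these two constraints imply
\[
\int_0^\infty D(r)\,r^{-1-\e}\dd r\leq\kappa\int_0^1\min\{4r,1\}\,r^{-1-\e}\dd r=\kappa\Big(\frac{4^\e}{1-\e}+\frac{4^\e-1}\e\Big).
\]
Our quantity is therefore at most $(2-\e)(4^\e-1+\e)\kappa$. The function $(4^\e-1)/\e$ is convex, so it is at most $1.39+1.62\e$ on $(0,1)$. It remains to note that $(2-\e)(2.39+1.62\e)<4.92=4\cdot1.23$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:replace}}

The statement is invariant under multiplying $X$ by a nonzero constant. So we may assume that $X$ takes the values $1$ and $-\lambda$, where $0<\lambda\leq1$. With $b=1+\lambda$, their probabilities are $\lambda/b$ and $1/b$, and
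\[
\E|X|^p=\frac{\lambda+\lambda^p}b=\lambda b^{-\e}h(\lambda/b).
\]

\smallskip\noindent\emph{Small $\lambda$.} If $\lambda\leq\frac27$, take $\nu=\lambda\delta_1$. Then
\[
\E|X|^p-A(\nu)=\frac{\lambda^2}b(\lambda^{-\e}-1)\geq\e\,\frac{\lambda^2}b\log\frac72>1.25\,\e\,\frac{\lambda^2}b.
\]
Since $K\geq1$, this saving covers the cost in Lemma \ref{lm:cost}.

\smallskip\noindent\emph{Large $\lambda$.} If $\lambda>\frac27$, take $\nu=0$. The elementary bound $|s\sg-t\sg|\leq2^\e|s-t|^{p-1}$ gives
\[
\E|y+X|^p-|y|^p=\frac{p\lambda}b\int_0^1\Big((y+s)\sg-(y-s\lambda)\sg\Big)\dd s\leq2^\e\lambda b^{-\e}=\frac{2^\e\,\E|X|^p}{h(\lambda/b)}.
\]
Here $\frac29<\lambda/b\leq\frac12$. By \eqref{eq:hH} and Lemma \ref{lm:K}, we conclude that
\[
\frac{2^\e}{h(\lambda/b)}\leq e^{(\log2-0.529)\e}\leq e^{0.179\e}\leq K.\tag*{$\square$}
\]

\subsection{Proof of Lemma \ref{lm:poisson}}

Fix $r\in(0,1)$ and let $E=\{u:r\leq|u|\leq1/r\}$. Let $C$ be the supremum of $M(\nu)/A(\nu)$ over nonzero finite measures $\nu$ on $E$. For $\nu=\lambda\delta_u$ this ratio equals $\Phi(\lambda)$, so $C\geq K>1$. We show that the supremum is attained at a measure of this form. Then $C=K$, and the lemma follows because $r$ is arbitrary.

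\smallskip\noindent\emph{Existence of a maximiser.} We have $r^p|\nu|\leq A(\nu)$ and $M(\nu)\leq(\E Y_\nu^2)^{p/2}\leq(r^{-2}|\nu|)^{p/2}$. So the ratio tends to $0$ uniformly as $|\nu|\to\infty$. Next,
\[
\E|J_1+\dots+J_N|^p\leq\E N^p\cdot\frac{A(\nu)}{|\nu|}\leq(1+|\nu|)A(\nu),\qquad|d|\leq\frac{|\nu|}r.
\]
By Minkowski's inequality, the ratio is at most $1+o(1)$ uniformly as $|\nu|\to0$. We may thus confine $|\nu|$ to a compact subinterval of $(0,\infty)$, which leaves a weakly compact set of measures. By \eqref{eq:fourier},
\begin{equation}\label{eq:M}
M(\nu)=c_p\int_0^\infty\big(1-\operatorname{Re}e^{\Lambda_\nu(t)}\big)t^{-1-p}\dd t,\qquad\Lambda_\nu(t)=\int(e^{itu}-1-itu)\dd\nu(u).
\end{equation}
Here $\operatorname{Re}\Lambda_\nu\leq0$ and $|\Lambda_\nu(t)|\leq2r^{-2}|\nu|\min\{t,t^2\}$. By dominated convergence, $M$ is weakly continuous on our set. Hence a maximiser $\nu$ exists. Write $Y=Y_\nu$.

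\smallskip\noindent\emph{First variation.} The same bounds allow us to differentiate \eqref{eq:M} in the direction of a finite measure $\sigma$ on $E$. By \eqref{eq:fourier} and its derivative in $x$,
\begin{align*}
\frac{\dd}{\dd s}M(\nu+s\sigma)\Big|_{s=0}&=-c_p\int_0^\infty\operatorname{Re}\big(e^{\Lambda_\nu(t)}\Lambda_\sigma(t)\big)t^{-1-p}\dd t\\
&=\int\E\big[|Y+u|^p-|Y|^p-puY\sg\big]\dd\sigma(u)\\
&=\int|u|^p\big(1+\E\psi(Y/u)\big)\dd\sigma(u).
\end{align*}
This is a right derivative in general, and a two-sided one for $\sigma=\nu$. The functional $M-CA$ is nonpositive and vanishes at $\nu$. Taking first $\sigma=\delta_u$ and then $\sigma=\nu$, and using the continuity of $\psi$, we find that
\begin{equation}\label{eq:EL}
\E\psi(Y/u)\leq C-1\quad\text{for }u\in E,\quad\text{with equality on }\operatorname{supp}\nu.
\end{equation}

\smallskip\noindent\emph{All jumps have the same sign.} Suppose that $u>0$ and $-v<0$ both lie in the support. Reflecting $\nu$ if necessary, we may assume that $u\leq v$. We claim that
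\[
\psi(y/u)+2\psi(-y/v)\leq\mu,\qquad y\in\R.
\]
For $y\leq0$ this follows from Lemma \ref{lm:psi}(i) and (iii). For $y>0$, parts (i), (ii) and (iii), in this order, bound the left side by
\[
\psi(y/v)+2\psi(-y/v)\leq\psi(-y/v)\leq\mu.
\]
Taking $y=Y$ and using \eqref{eq:EL} gives $3(C-1)\leq\mu$, contrary to Lemma \ref{lm:K}. From now on we may assume that $\nu$ is supported in $(0,\infty)$. Let $u_0$ be the smallest point of its support.

\smallskip\noindent\emph{Every jump exceeds the drift.} We show that $d<u_0$. Suppose not, and put
\[
Z_k=(J_1+\dots+J_k-d)/u_0,\qquad q_k=\p{N=k}.
\]
Then $Z_0\leq-1$ and $Z_{k+1}\geq Z_k+1$ almost surely, and \eqref{eq:EL} says that $C-1=\E\sum_kq_k\psi(Z_k)$.

If no $Z_k$ lies in $(-1,0)$, the sum is nonpositive by Lemma \ref{lm:psi}(i). Otherwise $Z_k\in(-1,0)$ for exactly one $k$, and $k\geq1$. In that case $Z_{k+1}>0$, and $|Z_j|>1$ for all $j\notin\{k,k+1\}$. Since $\mu\leq\e$, Lemma \ref{lm:psi} bounds the sum by
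\[
\e q_k-\e(1-q_k-q_{k+1})=\e(2q_k+q_{k+1}-1).
\]
This is nonpositive too. For $k\geq2$, we have $q_k\leq k^ke^{-k}/k!\leq2e^{-2}<\frac13$, and the same bound holds for $q_{k+1}$. For $k=1$, we need $2\lambda+\lambda^2/2\leq e^\lambda$ with $\lambda=|\nu|$, and this holds because $1-\lambda+\lambda^3/6>0$ for $\lambda>0$. We arrive at $C\leq1$, a contradiction.

\smallskip\noindent\emph{There is only one jump size.} By the previous step, $Y=-d$ when $N=0$, and $Y>0$ otherwise. For $x\geq0$, let
\[
G(x)=\E\big[|Y+x|^p-|Y|^p-pxY\sg\big]-Cx^p.
\]
This function is $C^1$, and $G(0)=G'(0)=0$. By \eqref{eq:EL}, we have $G\leq0$ on $[r,1/r]$ and $G=0$ on the support of $\nu$. For $x\neq0,d$,
\[
G''(x)=p(p-1)x^{-\e}\big(g(x)-C\big),\qquad g(x)=\E|1+Y/x|^{-\e}.
\]
On $(0,d)$, the function $|1+y/x|^{-\e}$ increases in $x$ both for $y=-d$ and for $y>0$. So $g$ increases strictly from $0$ to $\infty$ there. Next, the function $s\mapsto\E(1+sY)^{-\e}$ is strictly convex on $[0,1/d)$. It equals $1$ at $0$, and it is at least $1$ everywhere by Jensen's inequality. So it is strictly increasing, and $g$ decreases strictly from $\infty$ to $1$ on $(d,\infty)$.

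Since $C>1$, there are points $0<x_1<d<x_2$ such that $G$ is strictly concave on $[0,x_1]$, strictly convex on $[x_1,x_2]$, and strictly concave on $[x_2,\infty)$. In particular, $G(x_1)<0$.

Suppose that the support contains two points $u<v$. Then $u>d>x_1$, $G(u)=G(v)=0$, and $G\leq0$ on $[u,v]$. If $u\geq x_2$, strict concavity gives $G>0$ on $(u,v)$. If $u<x_2$, convexity and $G(x_1)<G(u)$ give $G'(u)>0$. Both are impossible, so $\nu$ is a multiple of a point mass.\hfill$\square$

\section{Proof of Theorem \ref{thm:MZ}}

The case $n=1$ is trivial, so let $n\geq2$. We may assume that $X_j$ equals $(1-\alpha_j)b_j$ with probability $\alpha_j$ and $-\alpha_jb_j$ otherwise, where $0<\alpha_j\leq\frac12$ and $b_j\neq0$. Put
\[
w_j=\alpha_j(1-\alpha_j),\qquad m_j=|b_j|w_j=\tfrac12\E|X_j|.
\]
The characteristic function $\phi_j$ of $X_j$ satisfies $|\phi_j(t)|^2=1-4w_j\sin^2(b_jt/2)$.

We start with Haagerup's argument. If $s_j\geq1$ and $\sum_j\frac1{2s_j}=1$, the AM--GM inequality gives $\prod_j|\phi_j|\leq\sum_j\frac1{2s_j}|\phi_j|^{2s_j}$. Therefore, by \eqref{eq:fourier},
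\begin{equation}\label{eq:haa}
\E|S|\geq\frac2\pi\int_0^\infty\Big(1-\prod_{j=1}^n|\phi_j(t)|\Big)\frac{\dd t}{t^2}\geq\sum_{j=1}^n\frac{|b_j|}{2s_j}\Psi_{w_j}(s_j),
\end{equation}
where
\[
\Psi_w(s)=\frac2\pi\int_0^\infty\Big(1-\big(1-4w\sin^2(t/2)\big)^s\Big)\frac{\dd t}{t^2}.
\]

The exponents $s_j$ will come from a truncation of the square function, of a kind familiar from \cite{JS}. For $\ell>0$, let $\eta_j$ be the point of $[-1,1]$ nearest to $X_j/\ell$. It maximises $vX_j-\ell v^2/2$ over $v\in[-1,1]$. Comparing with $v_j=X_j/(\sum_iX_i^2)^{1/2}$, we get
\[
\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}\leq\frac\ell2+\sum_{j=1}^n\Big(\eta_jX_j-\frac\ell2\eta_j^2\Big).
\]
Put $\theta_j=\E\eta_j^2$. As $\ell$ runs from $0$ to $\infty$, the sum $\sum_j\theta_j$ moves continuously from $n$ to $0$. Fix $\ell$ so that it equals $1$. Taking expectations yields
\begin{equation}\label{eq:square}
\E\Big(\sum_{j=1}^nX_j^2\Big)^{1/2}\leq\sum_{j=1}^n\E\eta_jX_j=\sum_{j=1}^nm_j(x_j+y_j),
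\end{equation}
where
\begin{gather*}
x_j=\min\{1,\alpha_j|b_j|/\ell\},\qquad y_j=\min\{1,(1-\alpha_j)|b_j|/\ell\},\\
\theta_j=\alpha_jy_j^2+(1-\alpha_j)x_j^2.
\end{gather*}
Since $x_j\leq y_j$, we have $x_j\leq\sqrt{\theta_j}$. The following lemma compares \eqref{eq:haa} and \eqref{eq:square} term by term.

\begin{lemma}\label{lm:term}
If $\theta_j\leq\tau\leq\frac12$ and $s_j=\tau/\theta_j$, then
\[
m_j(x_j+y_j)\leq(1+\sqrt\tau)\,\frac{|b_j|}{2s_j}\Psi_{w_j}(s_j).
\]
\end{lemma}

We first deduce the theorem. If all $\theta_j\leq\frac12$, apply the lemma with $\tau=\frac12$. Then $\sum_j\frac1{2s_j}=1$, and \eqref{eq:haa} shows that the right side of \eqref{eq:square} is at most $(1+\frac1{\sqrt2})\E|S|$. This is the claim, since $(1+\frac1{\sqrt2})^{-1}=2-\sqrt2$.

Otherwise, say $\theta_1>\frac12$. Take $\tau=1-\theta_1$, $s_1=1$, and $s_j=\tau/\theta_j$ for $j\geq2$. Again $\sum_j\frac1{2s_j}=1$. Since $\Psi_w(1)=2w$, inequality \eqref{eq:haa} reads $\E|S|\geq m_1+R$, where $R$ is the sum of the terms with $j\geq2$. By Jensen's inequality, we also have $\E|S|\geq\E|X_1|=2m_1$. Using the lemma for $j\geq2$, we bound the right side of \eqref{eq:square} by
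\begin{align*}
(1+\sqrt{\theta_1})m_1+(1+\sqrt\tau)R&=(1+\sqrt\tau)(m_1+R)+(\sqrt{\theta_1}-\sqrt\tau)m_1\\
&\leq\Big(1+\frac{\sqrt{\theta_1}+\sqrt\tau}2\Big)\E|S|\leq\Big(1+\frac1{\sqrt2}\Big)\E|S|.
\end{align*}
Only Lemma \ref{lm:term} is left to prove.

\subsection{Comparison with Haagerup's function}

The value $w=\frac14$ corresponds to symmetric signs. After a change of variables, Haagerup's formula (\cite{Haa}; see also \cite[Section 3]{ENT}) states that
\begin{equation}\label{eq:haa-formula}
\Psi_{1/4}(s)=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)},\qquad s>0.
\end{equation}

\begin{lemma}\label{lm:Psi}
For $0<w\leq\frac14$ and $s\geq1$,
\[
\Psi_w(s)\geq\frac{2ws}{\sqrt{1+\pi w(s-1)}}.
\]
\end{lemma}

\begin{proof}
Let $a=4w\leq1$ and $\sigma=1+a(s-1)$. Bernoulli's inequality gives $1-av\geq(1-v)^a$ on $[0,1]$. So for $0\leq x\leq1$,
\[
1-(1-ax)^s=as\int_0^x(1-av)^{s-1}\dd v\geq as\int_0^x(1-v)^{\sigma-1}\dd v=\frac{as}\sigma\big(1-(1-x)^\sigma\big).
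\]
Take $x=\sin^2(t/2)$ and integrate. By \eqref{eq:haa-formula},
\[
\Psi_w(s)\geq\frac{4ws}\sigma\Psi_{1/4}(\sigma)=\frac{4ws}{\sqrt\pi}\,\frac{\Gamma(\sigma+\frac12)}{\Gamma(\sigma+1)}.
\]
We finish with an observation of Watson \cite{Wat}. Gauss's formula for ${}_2F_1(-\frac12,-\frac12;\sigma;1)$ gives, with rising factorials,
\[
\frac{\Gamma(\sigma+1)^2}{\Gamma(\sigma+\frac12)^2}-\sigma=\sum_{k\geq1}\frac{(-\frac12)_k^2}{k!\,(\sigma+1)_{k-1}}.
\]
The right side decreases in $\sigma$ and equals $\frac4\pi-1$ at $\sigma=1$. Hence
\[
\frac{\Gamma(\sigma+1)^2}{\Gamma(\sigma+\frac12)^2}\leq\frac4\pi+\sigma-1=\frac4\pi\big(1+\pi w(s-1)\big).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lm:term}}

Drop the index $j$ and put $c=\sqrt\tau\leq1/\sqrt2$. By Lemma \ref{lm:Psi}, it is enough to show that
\begin{equation}\label{eq:goal}
(x+y)^2+\pi w(x+y)^2\,\frac{c^2-\theta}\theta\leq(1+c)^2.
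\end{equation}

\smallskip\noindent\emph{The case $y<1$.} No truncation takes place, so $x+y=y/(1-\alpha)$ and $\theta=w(x+y)^2$. The left side of \eqref{eq:goal} equals $(1-\pi w)(x+y)^2+\pi c^2$. As $\alpha\leq\frac12$, we have $0<1-\pi w\leq1-3w\leq(1-\alpha)^2$. The left side is thus at most $1+\pi c^2$. This suffices because $(\pi-1)c\leq2$.

\smallskip\noindent\emph{The case $y=1$.} Now $\theta-x^2=\alpha(1-x^2)$ and $1-\theta=(1-\alpha)(1-x^2)$, where $x\leq\sqrt\theta\leq c$. Therefore $w(1+x)^2\leq(\theta-x^2)/(1-x)^2$. The AM--GM inequality gives
\[
\frac{(\theta-x^2)(c^2-\theta)}\theta=c^2+x^2-\theta-\frac{c^2x^2}\theta\leq(c-x)^2,\qquad(1-x)^2\geq4(c-x)(1-c).
\]
So the second term in \eqref{eq:goal} is at most $\frac{\pi(c-x)}{4(1-c)}$. On the other hand, $(1+c)^2-(1+x)^2\geq(c-x)(2+c)$. Finally,
\[
(2+c)(1-c)\geq\frac32-\frac1{\sqrt2}>0.79>\frac\pi4,
\]
and \eqref{eq:goal} follows.\hfill$\square$

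\section{Concluding remarks}

\begin{remark}\label{rem:strict}
By \eqref{eq:EL}, we have $K_p=1+\E\psi(N_\lambda-\lambda)$ for a maximising $\lambda$. The variable $N_\lambda-\lambda$ is positive with positive probability, and $\psi\leq0$ on $[0,\infty)$. Since $K_p>1$, it follows that $K_p<1+\max\psi=P_p$.
\end{remark}

\begin{remark}
Both theorems hold, with the same constants, for independent centred vectors in a Hilbert space. It suffices to treat finite dimensions. Apply the scalar results to $\langle G,X_j\rangle$, where $G$ is an independent standard Gaussian vector, and average over $G$. For Theorem \ref{thm:MZ} one also uses Minkowski's inequality in the form
\[
\E\Big(\sum_j\langle G,v_j\rangle^2\Big)^{1/2}\geq\sqrt{2/\pi}\,\Big(\sum_j|v_j|^2\Big)^{1/2}.
\]
By Fubini's theorem, Theorem \ref{thm:vBE} holds for $L_p$-valued summands as well.
\end{remark}

\begin{remark}
Symmetrisation gives the reverse bound $\E|S|\leq2\,\E(\sum_jX_j^2)^{1/2}$, and here the factor $2$ is optimal. Indeed, for $n$ centred Bernoulli variables with parameter $\alpha\to0$, the ratio of the two expectations tends to $2n/(n+\sqrt n)$. Thus the two optimal Marcinkiewicz--Zygmund constants in $L_1$ are $2-\sqrt2$ and $2$.
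\end{remark}

\begin{remark}
Lemma \ref{lm:replace} trades a single summand for an infinitely divisible one, so our argument does not identify the best constant in \eqref{eq:vBE} for a fixed $n$. We also leave open the optimal Marcinkiewicz--Zygmund constants for asymmetric summands when $1<p<2$.
\end{remark}

\end{document}
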